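\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On the Distance Between a Generalized Bent Function and Its Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $f:V_n\to\Z_{p^k}$ be a generalized bent function with dual $f^*$. Wang and Fu proved that $f^*\neq f$ when $p\equiv3\pmod4$ and $n$ is odd. We strengthen this to a sharp distance bound. For these parameters $f^*$ is never equivalent to $f$, and if $f^*$ is generalized bent, then it differs from every function equivalent to $f$ in at least $(p-2)p^{(n-1)/2}$ points. The bound is attained for all such $p$, $n$ and all $k$. When $n\equiv1\pmod4$, it is attained by the distance between $f^*$ and $f$ itself. With no hypothesis on $f^*$, we find the least possible dimension of the affine span of the points of disagreement. For the remaining parameters, we show that the sign at zero of a self-dual function is dictated by the inner product, and that non-weakly regular self-dual functions exist if and only if $n\geq3$ and $(p,n)\neq(3,4)$. Finally, for all $p$ and $k$, we prove that a generalized bent function whose dual is not generalized bent exists if and only if $n\geq3$.
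\end{abstract}

\section{Introduction}
We fix an odd prime $p$ and positive integers $k$ and $n$. The symbol $V_n$ stands for an $n$-dimensional vector space over $\F_p$ with an inner product $\langle\cdot,\cdot\rangle$, by which we mean a nondegenerate symmetric bilinear form. We put $\zeta_N=e^{2\pi\sqrt{-1}/N}$ and abbreviate $\zeta_{p^k}$ to $\zeta$.

Bent functions go back to Rothaus \cite{Rothaus} in the Boolean case and to Kumar, Scholtz and Welch \cite{Kumar} in odd characteristic. The version with values in $\Z_{p^k}$ was developed by Mesnager \emph{et al.} \cite{Mesnager}. A function $f:V_n\to\Z_{p^k}$ is \emph{generalized bent} (\emph{bent} if $k=1$) when its Walsh transform
\[
W_f(a)=\sum_{x\in V_n}\zeta^{f(x)}\zeta_p^{-\langle a,x\rangle}
\]
has absolute value $p^{n/2}$ everywhere. Let $\xi=1$ if $p^n\equiv1\pmod4$ and $\xi=\sqrt{-1}$ if $p^n\equiv3\pmod4$. By \cite{Mesnager}, every generalized bent function satisfies
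\begin{equation}\label{eq:dual}
W_f(a)=\mu_f(a)\,p^{n/2}\zeta^{f^*(a)},\qquad \mu_f(a)=\xi\,\varepsilon_f(a),
\end{equation}
for unique functions $f^*:V_n\to\Z_{p^k}$ and $\varepsilon_f:V_n\to\{\pm1\}$. These are the \emph{dual} and the \emph{sign function} of $f$. One calls $f$ \emph{weakly regular} if $\mu_f$ is constant, \emph{regular} if $\mu_f=1$, \emph{dual-bent} if $f^*$ is generalized bent, and \emph{self-dual} if $f^*=f$. Weakly regular functions and self-dual functions are dual-bent. We write $\check f(x)=f(-x)$, and $d(f,g)$ for the number of points where $f$ and $g$ differ. A function $g$ is \emph{equivalent} to $f$ if
\[
g(x)=f(Lx+b)+p^{k-1}\langle c,x\rangle+c_0
\]
with $L\in GL(V_n)$, $b,c\in V_n$ and $c_0\in\Z_{p^k}$.

Duals in odd characteristic have been examined by several authors. \c{C}e\c{s}melio\u{g}lu, Meidl and Pott \cite{CMPself} described the quadratic self-dual bent functions and excluded weakly regular self-dual bent functions for $p^n\equiv3\pmod4$. In \cite{CMPnon} they gave the first construction of bent functions that are not dual-bent. \"Ozbudak and Pelen \cite{Ozbudak} proved $f^{**}=\check f$ for dual-bent functions with $k=1$. Wang and Fu \cite{WangFu} extended this identity and the construction of \cite{CMPnon} to all $k$. They then proved that no generalized bent function is self-dual when $p\equiv3\pmod4$ and $n$ is odd \cite[Theorem 4]{WangFu}, and gave a secondary construction of self-dual functions in the other cases. Further non-weakly regular functions appear in \cite{Kholosha}.

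Less is known about distances. Potapov \cite{Potapov} showed that distinct regular bent functions in even dimension have distance at least $p^{n/2}$, and that distinct ternary bent functions have distance at least $3^{(n-1)/2}$. For odd $n$ and $k=1$, Hou's bound $\deg f\leq(p-1)n/2+1$ \cite{Hou} and the minimum distance of generalized Reed--Muller codes give the lower bound $\frac{p-1}{2}p^{(n-1)/2}$ for two distinct bent functions.

Our main result turns the nonexistence theorem of Wang and Fu into an optimal estimate. Let $p\equiv3\pmod4$, let $n$ be odd, and let $g$ be equivalent to a generalized bent function $f$. We prove that $f^*\neq g$, and that
\begin{equation}\label{eq:main}
d(f^*,g)\geq(p-2)\,p^{(n-1)/2}
\end{equation}
whenever $f$ is dual-bent. Equality occurs for all such $p,n$ and all $k$, and it occurs with $g=f$ when $n\equiv1\pmod4$. As self-dual functions are dual-bent, \eqref{eq:main} contains \cite[Theorem 4]{WangFu}. The main new ingredient is a bound on the algebraic degree of the sign function. For functions that are not dual-bent we do not obtain \eqref{eq:main}, but we prove two other estimates that need no hypothesis. We also determine the parameters for which self-dual functions of each kind of regularity exist, and those for which the dual can fail to be generalized bent.

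The paper proceeds in the following order. Section II collects the tools. Section III studies the sign function. Section IV proves the distance bounds (Theorem 1), and Section V shows that they are sharp (Theorem 2). Section VI treats self-dual functions for $p^n\equiv1\pmod4$ (Theorems 3 and 4). Section VII treats functions that are not dual-bent (Theorem 5). Section VIII concludes and lists what remains open.

\section{Preliminaries}
This section contains the facts on cyclotomic integers and on generalized bent functions that are used later.

\subsection{Some Facts on Cyclotomic Integers}
Let $\cO=\Z[\zeta]$ and $\lambda=1-\zeta$. Then $\cO/\lambda\cO=\F_p$ and $p\cO=(\zeta_p-1)^{p-1}\cO$. The Gauss sum $G=\sum_{t\in\F_p}\zeta_p^{t^2}$ satisfies $G^2=(-1)^{(p-1)/2}p$ (see \cite{Lidl}). Pairing $t$ with $-t$ shows that $G-1\in2\cO$. Hence
\begin{equation}\label{eq:gauss}
\xi p^{n/2}=\pm G^n,\qquad G\cO=(\zeta_p-1)^{(p-1)/2}\cO,\qquad G\equiv1\pmod{2\cO}.
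\end{equation}

\begin{lemma}\label{lem:roots}
If $J\subseteq\Z_{p^k}$ and $\sum_{j\in J}\zeta^j\in2\cO$, then $p$ divides $|J|$. In particular, $|J|\notin\{2,4\}$.
\end{lemma}
\begin{proof}
We have $\cO/2\cO=\F_2[X]/(\Phi)$ with $\Phi=\sum_{i=0}^{p-1}X^{ip^{k-1}}$. A multiple of $\Phi$ of degree less than $p^k$ equals $\Phi h$ with $\deg h<p^{k-1}$, and $\Phi h$ has exactly $p$ times as many terms as $h$.
\end{proof}

\subsection{Some Facts on Generalized Bent Functions}
For $u:V_n\to\mathbb{C}$, put $\widehat u(a)=\sum_xu(x)\zeta_p^{-\langle a,x\rangle}$ and $\cF u=p^{-n/2}\widehat u$. The operator $\cF$ is unitary for $(u,v)=\sum_xu(x)\overline{v(x)}$, and $\cF^2u=\check u$. In this notation \eqref{eq:dual} reads $\cF\zeta^f=\mu_f\zeta^{f^*}$.

The next lemma is essentially contained in \cite[Sections IV and V]{WangFu}. In particular, $f^{**}=\check f$ is Theorem 3 there. We give a short proof of the form that we need.

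\begin{lemma}\label{lem:mod2}
Let $f:V_n\to\Z_{p^k}$ be generalized bent.

1) $W_f\equiv\zeta^{f^*}$ and $W_{f^*}\equiv\zeta^{\check f}\pmod{2\cO}$.

2) If $f$ is dual-bent, then $f^{**}=\check f$ and $\sum_a\mu_{f^*}(a)=\sum_a\overline{\mu_f(a)}$.
\end{lemma}
\begin{proof}
1) The first congruence follows from \eqref{eq:dual} and \eqref{eq:gauss}. Transforming it gives $W_{f^*}\equiv\widehat{W_f}=p^n\zeta^{\check f}\equiv\zeta^{\check f}$.

2) By 1), $\zeta^{f^{**}}\equiv W_{f^*}\equiv\zeta^{\check f}$, so $f^{**}=\check f$ by Lemma \ref{lem:roots}. Since $\cF$ is unitary,
\[
\sum_a\mu_f(a)=(\cF\zeta^f,\zeta^{f^*})=(\cF^2\zeta^f,\cF\zeta^{f^*})=(\zeta^{\check f},\mu_{f^*}\zeta^{\check f})=\sum_a\overline{\mu_{f^*}(a)}.\qedhere
\]
\end{proof}

If $f:V_n\to\F_p$ is bent, then $p^{k-1}f$ is generalized bent, with dual $p^{k-1}f^*$ and the same sign function. All our existence statements may therefore be proved with $k=1$.

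We use the following standard facts on quadratic forms (see \cite[Chapter 6]{Lidl}). A nondegenerate quadratic form $q$ is weakly regular bent. Its dual is again a nondegenerate quadratic form, with $q^{**}=q$ and $\mu_{q^*}=\overline{\mu_q}$. Every quadratic form can be diagonalized, and multiplying one diagonal coefficient of $q$ by a nonsquare changes the sign of $\mu_q$. The inner products on $V_n$ form two isometry classes, which are distinguished by
\begin{equation}\label{eq:gamma}
\gamma=p^{-n/2}\sum_{x\in V_n}\zeta_p^{\langle x,x\rangle}\in\{\pm\xi\}.
\end{equation}
Let $H_s$ be $\F_p^s\times\F_p^s$ with $\langle(y,z),(y',z')\rangle=y\cdot z'+z\cdot y'$. This space has $\gamma=1$. If $n>2s$, then $V_n$ is isometric to an orthogonal sum $V_{n-2s}\perp H_s$.

Part 1) of the following lemma is the generalized Maiorana--McFarland construction \cite{CMPgmm}, restricted to a subset of the indices. We allow $r=0$, in which case $f_z=q=0$ and the signs are $1$.

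\begin{lemma}\label{lem:block}
Write the points of $V_r\perp H_s$ as $(x,y,z)$. Let $\rho$ be a permutation of a set $Z\subseteq\F_p^s$, and let $f_z:V_r\to\F_p$ be bent for $z\in Z$. Put
\[
u(x,y,z)=\zeta_p^{f_z(x)+y\cdot\rho(z)}\quad\text{if }z\in Z,\qquad u(x,y,z)=0\quad\text{otherwise}.
\]

1) $\cF u$ vanishes for $z\notin Z$. For $z\in Z$ and $w=\rho^{-1}(z)$,
\[
\cF u(x,y,z)=\mu_{f_w}(x)\,\zeta_p^{f_w^*(x)-y\cdot w}.
\]

2) Suppose that $Z=-Z$, $0\notin Z$ and $4$ divides $|Z|$. Let $q$ be a nondegenerate quadratic form on $V_r$. Then $\rho$ and $f_z\in\{q,q^*\}$ can be chosen so that $\check u=u$ and, at each point, $\cF u$ equals $\mu_qu$ or $\overline{\mu_q}u$.
\end{lemma}
\begin{proof}
1) In the sum over $(x',y',z')$ that defines $\widehat u(x,y,z)$, the sum over $y'$ is $p^s$ if $\rho(z')=z$ and is $0$ otherwise. What remains is $p^sW_{f_w}(x)\zeta_p^{-y\cdot w}$.

2) Split $Z$ into sets $\{\pm z_1,\pm z_2\}$. On each of them let $\rho$ be the cycle $z_1\mapsto z_2\mapsto-z_1\mapsto-z_2\mapsto z_1$, and let $f_{\pm z_1}=q$ and $f_{\pm z_2}=q^*$. Then $\rho(-z)=-\rho(z)$ and $f_{-z}=f_z=\check f_z$, so $\check u=u$. For $w=\rho^{-1}(z)$ we have $-w=\rho(z)$ and $f_w^*=f_z$. Now apply 1).
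\end{proof}

We call a function as in 2) a \emph{$q$-block on $Z$}.

\section{The sign function of a generalized bent function}
In this section, we bound the degree of the sign function and deduce that functions with different sign functions are far apart. The degree of a function $V_n\to\F_p$ is the total degree of its reduced polynomial. Recall that a polynomial in $l$ variables of degree less than $(p-1)l$, with coefficients in any extension of $\F_p$, sums to zero over $\F_p^l$. The first lemma uses divisibility in $\cO$, in the spirit of Hou's bound for $\deg f$ \cite{Hou}.

\begin{lemma}\label{lem:degree}
Let $f:V_n\to\Z_{p^k}$ be generalized bent. Regarded as a function into $\F_p$, the sign function satisfies $\deg\varepsilon_f<(p-1)n/2$.
\end{lemma}
\begin{proof}
By Fourier inversion and \eqref{eq:gauss}, there is $c\in\{\pm1\}$ such that
\[
\sum_a\varepsilon_f(a)\zeta^{f^*(a)}\zeta_p^{\langle a,b\rangle}=c\,G^n\zeta^{f(b)}\qquad\text{for all }b\in V_n.
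\]
Let $0\leq j\leq(p-1)n/2$ and $b_1,\dots,b_j\in V_n$. For $I\subseteq\{1,\dots,j\}$ put $b_I=\sum_{i\in I}b_i$. Taking the alternating sum over $I$ and dividing by $(\zeta_p-1)^j$, we get
\[
\sum_a\varepsilon_f(a)\zeta^{f^*(a)}\prod_{i=1}^j\frac{\zeta_p^{\langle a,b_i\rangle}-1}{\zeta_p-1}
=\frac{c\,G^n}{(\zeta_p-1)^j}\sum_I(-1)^{j-|I|}\zeta^{f(b_I)}.
\]
The fraction on the right lies in $\cO$ by \eqref{eq:gauss}. If $j=0$, it lies in $\lambda\cO$. If $j\geq1$, the sum over $I$ lies in $\lambda\cO$. Reduction modulo $\lambda$ therefore gives
\[
\sum_a\varepsilon_f(a)\prod_{i=1}^j\langle a,b_i\rangle=0\quad\text{in }\F_p.
\]
So $\sum_a\varepsilon_f(a)P(a)=0$ for every polynomial $P$ of degree at most $(p-1)n/2$. On the other hand, let $\prod_la_l^{i_l}$ be a monomial of top degree in $\varepsilon_f$. For $P=\prod_la_l^{p-1-i_l}$ only this monomial contributes to the sum, and the sum is nonzero. Hence $(p-1)n-\deg\varepsilon_f>(p-1)n/2$.
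\end{proof}

\begin{corollary}\label{cor:small}
If $n\leq2$, every generalized bent function $f:V_n\to\Z_{p^k}$ is weakly regular.
\end{corollary}
\begin{proof}
Here $\deg\varepsilon_f<p-1$, so the sum of $\varepsilon_f$ over any affine line is divisible by $p$. This sum is an odd integer between $-p$ and $p$, so it is $\pm p$. Thus $\varepsilon_f$ is constant on every line.
\end{proof}

For general polynomials of the degree in Lemma \ref{lem:degree} and $n=2m+1$, the support can be as small as about $p^{m+1}/2$. Polynomials with values in $\{0,\pm1\}$ behave better.

\begin{lemma}\label{lem:weight}
Let $n=2m+1$. If $\phi:V_n\to\{0,\pm1\}\subseteq\F_p$ is nonzero and $\deg\phi<(p-1)n/2$, then its support $C$ has at least $p^{m+1}$ points.
\end{lemma}
\begin{proof}
We first show that an affine subspace $Y$ of dimension $m+1$ with $|Y\cap C|<p$ is disjoint from $C$. Identify $Y$ with the field $\F_{p^{m+1}}$ by an affine bijection. Let $P$ and $N$ be the subsets of $Y$ where $\phi=1$ and $\phi=-1$. For $0\leq j\leq(p-1)/2$, the function $\phi(y)y^j$ has degree less than $(p-1)(m+1)$ in the coordinates of $y$. Therefore
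\[
\sum_{y\in P}y^j=\sum_{y\in N}y^j\qquad(0\leq j\leq(p-1)/2).
\]
Since $|P|+|N|<p$, the case $j=0$ gives $|P|=|N|\leq(p-1)/2$. Newton's identities, which require division only by integers less than $p$, then give $\prod_{y\in P}(X-y)=\prod_{y\in N}(X-y)$. So $P=N$, and both sets are empty.

Now let $j$ be the largest integer in $\{0,\dots,m\}$ for which some affine subspace $Y_0$ of dimension $j$ meets $C$ in exactly one point. There are $(p^{n-j}-1)/(p-1)$ affine subspaces of dimension $j+1$ containing $Y_0$, and any two of them meet only in $Y_0$. If $j<m$, each contains a further point of $C$ by maximality, so $|C|\geq p^{n-j-1}\geq p^{m+1}$. If $j=m$, each contains at least $p-1$ further points by the first paragraph, so $|C|\geq1+(p^{m+1}-1)$.
\end{proof}

The last step applies Parseval's identity to a difference of two functions, as in \cite{Potapov}. For $p=3$ and $k=1$, the proposition follows from Potapov's ternary bound.

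\begin{proposition}\label{prop:dist}
Let $n=2m+1$ and let $f,g:V_n\to\Z_{p^k}$ be generalized bent functions with $\mu_f\neq\mu_g$. Then $d(f,g)\geq(p-2)p^m$.
\end{proposition}
\begin{proof}
Let $C=\{a:\varepsilon_f(a)\neq\varepsilon_g(a)\}$. Lemmas \ref{lem:degree} and \ref{lem:weight}, with $\phi=(\varepsilon_f-\varepsilon_g)/2$, give $|C|\geq p^{m+1}$. By Parseval's identity,
\[
\sum_x\bigl|\zeta^{f(x)}-\zeta^{g(x)}\bigr|^2=\sum_a\bigl|\varepsilon_f(a)\zeta^{f^*(a)}-\varepsilon_g(a)\zeta^{g^*(a)}\bigr|^2.
\]
Let $\tau$ be the trace from $\mathbb{Q}(\zeta)$ to $\mathbb{Q}$ divided by the degree of this field. The value $\tau(\zeta^j)$ is $1$ if $\zeta^j=1$, is $-1/(p-1)$ if $\zeta^j$ has order $p$, and is $0$ otherwise. Apply $\tau$ to both sides. Each nonzero term on the left becomes at most $2+\frac2{p-1}$. Each term on the right becomes
\[
2-2\varepsilon_f(a)\varepsilon_g(a)\,\tau\bigl(\zeta^{f^*(a)-g^*(a)}\bigr),
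\]
which is nonnegative, and is at least $2-\frac2{p-1}$ when $a\in C$. Hence $p\,d(f,g)\geq(p-2)|C|$.
\end{proof}

\section{The distance to the dual if $p\equiv3\pmod4$ and $n$ is odd}
We now prove the main theorem. Only its first part assumes anything about the dual.

\begin{theorem}\label{thm:main}
Let $p\equiv3\pmod4$ and $n=2m+1$. Let $f:V_n\to\Z_{p^k}$ be generalized bent, let $g$ be equivalent to $f$, and put $D=\{x:f^*(x)\neq g(x)\}$.

1) If $f$ is dual-bent, then $|D|\geq(p-2)p^m$.

2) The set $D$ is nonempty. Its affine span has dimension at least $m$ if $p=3$, and at least $m+1$ if $p\geq7$.

3) $d(f^*,f)\,d(f^*,\check f)\geq p^n$. In particular, $d(f^*,f)\geq p^{n/2}$ if $f=\check f$.
\end{theorem}
\begin{proof}
1) A change of variables shows that $W_g(a)$ is a power of $\zeta$ times $W_f(a')$, where $a\mapsto a'$ is a bijection of $V_n$. So $g$ is generalized bent and $\sum_a\mu_g(a)=\sum_a\mu_f(a)$. This sum is $\sqrt{-1}$ times an odd integer, since it has an odd number of terms $\pm\sqrt{-1}$. By Lemma \ref{lem:mod2},
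\[
\sum_a\mu_{f^*}(a)=-\sum_a\mu_f(a)\neq\sum_a\mu_g(a).
\]
Thus $\mu_{f^*}\neq\mu_g$, and Proposition \ref{prop:dist} applies to $f^*$ and $g$.

2) If $D$ were empty, then $f^*=g$ would be generalized bent, contrary to 1). Put $E=\zeta^{f^*}-\zeta^g$. By Lemma \ref{lem:mod2},
\begin{equation}\label{eq:E}
\widehat E\equiv\zeta^{\check f}+\zeta^{g^*}\pmod{2\cO}.
\end{equation}
Lemma \ref{lem:roots} shows that $E\not\equiv0\pmod{2\cO}$. The transform of $\widehat E$ is $p^n\check E$, so $\widehat E\not\equiv0$ as well. Hence there is $x_0$ for which $c_1=f(-x_0)$ and $c_2=g^*(x_0)$ are distinct.

Let $y_0+U$ be the affine span of $D$. For $w\in U^\perp$ we have $\zeta_p^{\langle w,y_0\rangle}\widehat E(x_0+w)=\widehat E(x_0)$, so \eqref{eq:E} gives
\[
\zeta_p^{\langle w,y_0\rangle}\zeta^{f(-x_0-w)}+\zeta_p^{\langle w,y_0\rangle}\zeta^{g^*(x_0+w)}\equiv\zeta^{c_1}+\zeta^{c_2}\pmod{2\cO}.
\]
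By Lemma \ref{lem:roots}, these four roots of unity cancel in pairs. Since $c_1\neq c_2$, the first one is $\zeta^{c_1}$ or $\zeta^{c_2}$. Consequently
\[
S:=\sum_{w\in U^\perp}\zeta_p^{\langle w,y_0\rangle}\zeta^{f(-x_0-w)}=N_1\zeta^{c_1}+N_2\zeta^{c_2}
\]
with integers $N_1,N_2\geq0$ and $N_1+N_2=|U^\perp|$. Some automorphism $\sigma$ of $\mathbb{Q}(\zeta)$ sends $\zeta^{c_1-c_2}$ to $\zeta_{p^j}$ with $j\geq1$. For this $\sigma$,
\[
|\sigma(S)|\geq(N_1+N_2)\cos(\pi/p^j)\geq|U^\perp|/2.
\]
On the other hand, Fourier inversion gives
\[
S=\frac1{|U|}\sum_{a\in y_0+U}W_f(a)\zeta_p^{-\langle a,x_0\rangle}.
\]
Each term is $\pm G^n$ times a power of $\zeta$, so $|\sigma(S)|\leq p^{n/2}$. Comparing the two estimates, we obtain $|U|\geq p^m\sqrt p/2$. The claim follows because $\sqrt3/2>1/3$ and $\sqrt7/2>1$.

3) Take $g=f$. Let $K$ be the residue field of $\cO$ at a prime ideal containing $2$. The powers of $\zeta$ remain distinct in $K$, because $X^{p^k}-1$ is separable over $K$. So the reductions of $E$ and $\widehat E$ have supports of sizes $|D|=d(f^*,f)$ and, by \eqref{eq:E}, $d(f^*,\check f)$.

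It remains to apply the uncertainty principle over $K$, whose proof we recall (cf. \cite{Meshulam}). The Fourier transform over $K$ is invertible and diagonalizes translations. Hence the $K$-span of the translates of $E$ has dimension $d(f^*,\check f)$. Choose translates one at a time, each nonzero at a point where all earlier ones vanish, until their supports cover $V_n$. They are linearly independent, and there are at least $p^n/|D|$ of them.
\end{proof}

\begin{remark}
Multiplication by an arbitrary unit of $\Z_{p^k}$ cannot be added to the definition of equivalence in Theorem \ref{thm:main}. Indeed, the dual of $x^2$ on $\F_p$ is $-x^2/4$.
\end{remark}

\section{Constructions attaining the bounds}
In this section, we show that parts 1) and 2) of Theorem \ref{thm:main} are sharp for all parameters. Part 3) is sharp for $p=3$ and $n\equiv1\pmod4$.

\begin{theorem}\label{thm:sharp}
Let $p\equiv3\pmod4$ and $n=2m+1$, and let $k$ and the inner product be arbitrary.

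1) There are a dual-bent function $f:V_n\to\Z_{p^k}$ and a function $g$ equivalent to $f$ for which both 1) and 2) of Theorem \ref{thm:main} hold with equality.

2) If $m$ is even, this can be achieved with $g=f$ and $d(f^*,\check f)=p^{m+1}$.

3) If $m$ is odd, there is a dual-bent function $f$ with $d(f^*,f)=2(p-1)p^m$.
\end{theorem}
\begin{proof}
We may take $k=1$ and $V_n=V_1\perp H_m$, where $V_1=\F_p$ has the inner product $\delta xx'$ with $\delta\neq0$. Put $q(x)=x^2$ and $h(x)=\delta(x-x^2)$. Completing the square gives $h^*(x)=\delta(x-1)^2/4$. Therefore
\[
h^*(x)-h(x)=\frac\delta4(x-1)(5x-1),\qquad h^*(x)-h(-x)=\frac\delta4\bigl((x+1)^2+(2x)^2\bigr).
\]
Since $p\equiv3\pmod4$, the first polynomial has exactly two roots and the second has none.

In each case we take $f(x,y,z)=f_z(x)+y\cdot\rho(z)$, where $\rho$ permutes $\F_p^m$ and each $f_z$ is one of $h,q,q^*$. By Lemma \ref{lem:block}, $f$ is bent and
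\[
f^*(x,y,z)=f^*_{\rho^{-1}(z)}(x)-y\cdot\rho^{-1}(z).
\]
This function has the same shape, with quadratic bent functions of $x$, so it is bent too.

1) Let $\rho$ be the identity and $f_0=h$. For each pair $\{z,-z\}$ of nonzero vectors, let one of $f_z,f_{-z}$ be $q$ and the other be $q^*$. Put $g(x,y,z)=f(x,y,-z)=f_{-z}(x)-y\cdot z$. Then $f^*=g$ for $z\neq0$, and
\begin{equation}\label{eq:D}
D=\{(x,y,0):x\notin\{1,1/5\},\ y\in\F_p^m\}.
\end{equation}
This set has $(p-2)p^m$ points. Its affine span has dimension $m$ if $p=3$, and $m+1$ if $p\geq7$.

2) Here $4$ divides $p^m-1$. Take $\rho(0)=0$, $f_0=h$, and a $q$-block on $\F_p^m\setminus\{0\}$. For $z\neq0$ we have $f^*=f=\check f$. For $z=0$ these three functions are $h^*(x)$, $h(x)$ and $h(-x)$. So $D$ is again given by \eqref{eq:D}, and $d(f^*,\check f)=p^{m+1}$.

3) Here $4$ divides $p^m-3$. Fix $v\neq0$ and take a $q$-block on $\F_p^m\setminus\{0,\pm v\}$. On the remaining indices let $\rho$ be the cycle $0\mapsto v\mapsto-v\mapsto0$, and let $f_0=q^*$ and $f_{\pm v}=q$. For $z=0$, both $f$ and $f^*$ equal $q^*(x)+y\cdot v$. For $z=v$ and for $z=-v$, the difference $f^*-f$ is $\pm y\cdot v$ plus a function of $x$. Each of these two indices thus contributes $(p-1)p^m$ points of disagreement, and no other index contributes.
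\end{proof}

\begin{example}
Let $p=7$ and $n=3$, with inner product $xx'+yz'+zy'$. Put $f(x,y,z)=f_z(x)+yz$, where $f_0(x)=x-x^2$, $f_1=f_2=f_3=x^2$ and $f_4=f_5=f_6=5x^2$. Then $f^*(x,y,z)=f(x,y,-z)$ except at the $35=(7-2)\cdot7$ points with $z=0$ and $x\notin\{1,3\}$.
\end{example}

\section{Regularity of self-dual generalized bent functions if $p\equiv1\pmod4$ or $n$ is even}
In this section, we show that an obstruction to self-duality persists when $p^n\equiv1\pmod4$: the sign at zero must be the number $\gamma\in\{\pm1\}$ in \eqref{eq:gamma}. We need a lemma. The quadratic self-dual functions in its first part are of the kind described in \cite{CMPself}. The operator in its proof comes from the Weil representation \cite{Weil}.

\begin{lemma}\label{lem:weil}
Let $p^n\equiv1\pmod4$.

1) There is a quadratic form $Q$ on $V_n$ with $\cF\zeta_p^Q=\gamma\zeta_p^Q$.

2) If $u:V_n\to\cO$ satisfies $\cF u=-\gamma u$, then $p^n(u,u)\in4\cO$.
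\end{lemma}
\begin{proof}
1) There is a self-adjoint linear map $A$ of $V_n$ with $A^2=-1$. If $p\equiv1\pmod4$, take a scalar. Otherwise $n$ is even, and $V_n$ is an orthogonal sum of planes with inner products $d_1x_1x_1'+d_2x_2x_2'$. On such a plane take
\[
A=\begin{pmatrix}a&d_2b\\d_1b&-a\end{pmatrix},\qquad a^2+d_1d_2b^2=-1.
\]
The last equation is solvable, since a nondegenerate binary form represents every element of $\F_p^*$.

Put $Q(x)=\frac12\langle Ax,x\rangle$. Then $Q(Ax)=-Q(x)$ and
\[
Q(x)-\langle a,x\rangle=Q(x+Aa)+Q(a).
\]
The self-adjoint map $M=(1+A)/2$ satisfies $M^2=A/2$. So $M$ is invertible and $Q(x)=\langle Mx,Mx\rangle$. Hence $\sum_x\zeta_p^{Q(x)}=\gamma p^{n/2}$, and 1) follows.

2) Define a unitary operator $T$ by $Tu=\zeta_p^{Q/2}\,\cF(\zeta_p^{-Q}u)$, where $Q/2$ is computed in $\F_p$. Complex conjugation of 1) gives $\cF\zeta_p^{-Q}=\gamma\zeta_p^{-Q}$. Therefore
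\begin{align*}
T\cF u(t)&=\zeta_p^{Q(t)/2}p^{-n}\sum_yu(y)\sum_x\zeta_p^{-Q(x)-\langle x,t+y\rangle}\\
&=\gamma\,\zeta_p^{Q(t)/2}p^{-n/2}\sum_yu(y)\zeta_p^{-Q(t+y)}\\
&=\gamma\,\zeta_p^{Q(At)/2}p^{-n/2}\sum_yu(y)\zeta_p^{-Q(y)-\langle y,At\rangle}=\gamma\,Tu(At).
\end{align*}
Now let $\cF u=-\gamma u$. The function $v=p^{n/2}Tu$ has values in $\cO$ and satisfies $v(At)=-v(t)$. So $v(0)=0$, and $|v|^2$ is constant on the orbits of $A$. Every orbit other than $\{0\}$ has four elements. Hence $p^n(u,u)=\sum_t|v(t)|^2\in4\cO$.
\end{proof}

\begin{theorem}\label{thm:sign}
Let $p^n\equiv1\pmod4$ and let $f:V_n\to\Z_{p^k}$ be a self-dual generalized bent function. Then
\[
\mu_f(0)=\gamma\qquad\text{and}\qquad|\{a:\mu_f(a)=-\gamma\}|\equiv0\pmod4.
\]
Consequently, regular self-dual functions exist if and only if $\gamma=1$. Self-dual functions that are weakly regular but not regular exist if and only if $\gamma=-1$.
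\end{theorem}
\begin{proof}
By Lemma \ref{lem:mod2}, $f=f^{**}=\check f$. So $W_f$ and $\mu_f$ are even functions, and $B=\{a:\mu_f(a)=-\gamma\}$ satisfies $B=-B$. We have $\cF\zeta^f=\mu_f\zeta^f$ and $\cF(\mu_f\zeta^f)=\zeta^{\check f}=\zeta^f$. The function
\[
u=\tfrac12(1-\gamma\mu_f)\zeta^f
\]
therefore satisfies $\cF u=-\gamma u$. It equals $\zeta^f$ on $B$ and vanishes elsewhere. By Lemma \ref{lem:weil}, $p^n|B|\in4\cO\cap\Z=4\Z$. Thus $4$ divides $|B|$. As $B=-B$ and $|B|$ is even, $0\notin B$. The existence statements follow from part 1) of Lemma \ref{lem:weil}.
\end{proof}

\begin{remark}
For the dot product on $\F_p^n$ we have $\gamma=(G/\sqrt p)^n$. So, for $p\equiv3\pmod4$, regular self-dual functions on $\F_p^n$ exist exactly when $4\mid n$. Theorem \ref{thm:sign} also shows that weakly regular self-dual functions on the same space all have the same sign. Hence the construction in \cite[Theorem 5]{WangFu} yields only weakly regular functions when its building blocks are weakly regular.
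\end{remark}

By Theorem \ref{thm:main}, the next result covers all parameters for which self-dual functions can exist.

\begin{theorem}\label{thm:nwr}
Let $p^n\equiv1\pmod4$ and $k\geq1$.

1) If $n\leq2$ or $(p,n)=(3,4)$, every self-dual generalized bent function $V_n\to\Z_{p^k}$ is weakly regular, whatever the inner product.

2) In all other cases there is a non-weakly regular self-dual generalized bent function $\F_p^n\to\Z_{p^k}$ for the dot product. The same holds for every inner product, except possibly when $p\equiv3\pmod4$, $n=4$ and $\gamma=-1$.
\end{theorem}
\begin{proof}
1) For $n\leq2$ use Corollary \ref{cor:small}. Let $(p,n)=(3,4)$, and let $B$ be as in the previous proof. Its indicator function $\beta=(1-\gamma\varepsilon_f)/2$, viewed in $\F_3$, has degree at most $3$ by Lemma \ref{lem:degree}. It is even and vanishes at $0$, so it is a quadratic form. As $\beta$ does not take the value $2$, its diagonal form is $0$ or $x_1^2$. Thus $|B|$ is $0$ or $54$, and Theorem \ref{thm:sign} excludes $54$.

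2) We take $k=1$. Let $s=1$ if $p\equiv1\pmod4$ and $s=2$ otherwise, so that $4\mid p^s-1$. Suppose first that $n>2s$, and write $V_n=V_r\perp H_s$. Then $r\geq1$ and $p^r\equiv1\pmod4$. Let $Q$ be the form on $V_r$ given by Lemma \ref{lem:weil}, and let $q$ be a nondegenerate quadratic form on $V_r$ with $\mu_q=-\mu_Q$. In Lemma \ref{lem:block} take $\rho(0)=0$, $f_0=Q$, and a $q$-block on $\F_p^s\setminus\{0\}$. The resulting bent function is self-dual. Its sign is $\mu_Q$ for $z=0$ and $-\mu_Q$ for $z\neq0$.

It remains to treat $p\equiv3\pmod4$, $p\geq7$, $n=4$ and $\gamma=1$, which includes the dot product. Then $V_4$ is isometric to $H_2$, with coordinates $(y_1,y_2,z_1,z_2)$. Put $R=\{\pm1,\pm2\}\subseteq\F_p$. The set $Z=\{(z_1,z_2):z_2\notin R\}$ is symmetric, contains $0$, and has $p(p-4)\equiv1\pmod4$ elements. Apply Lemma \ref{lem:block} with $r=0$, $s=2$, $\rho(0)=0$, and a block on $Z\setminus\{0\}$. This gives a function $u_1$ with support $\{z_2\notin R\}$ and $\cF u_1=u_1$.

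Next view $H_2$ as $V_2\perp H_1$, where $V_2$ has coordinates $(y_1,z_1)$. Let $q$ be a nondegenerate quadratic form on $V_2$ with $\mu_q=-1$. A $q$-block on $R$ is a function $u_2$ with support $\{z_2\in R\}$ and $\cF u_2=-u_2$. The two supports partition $V_4$, so $u_1+u_2=\zeta_p^f$ for some $f:V_4\to\F_p$. Since $\cF\zeta_p^f=u_1-u_2$, this function is bent, self-dual and non-weakly regular.
\end{proof}

\begin{example}
Let $p=5$ and $n=3$, with inner product $xx'+yz'+zy'$, so that $\gamma=1$. The function $f(x,y,z)=(1+2z^2+4z^4)x^2+2yz$ is self-dual bent. Its sign is $-1$ exactly at the $100$ points with $z\neq0$.
\end{example}

\section{Dimensions in which the dual can fail to be generalized bent}
The criteria in \cite[Corollary 2]{CMPnon} and \cite[Theorem 1]{WangFu} express the failure of dual-bentness as a condition on character sums. In this section, we settle the existence question for all parameters. The function in the proof is a semi-direct sum in the sense of \cite{CMPnon}.

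\begin{theorem}\label{thm:nondual}
For every odd prime $p$ and every $k\geq1$, a generalized bent function $V_n\to\Z_{p^k}$ that is not dual-bent exists if and only if $n\geq3$.
\end{theorem}
\begin{proof}
Necessity follows from Corollary \ref{cor:small}. For sufficiency we take $k=1$. Changing the inner product composes $f^*$ with an invertible linear map, so we may choose it freely. Adding $x_4^2+\dots+x_n^2$ in new variables multiplies $|W_f|$ and $|W_{f^*}|$ by $p^{(n-3)/2}$, so we may assume $n=3$.

Let $\Tr$ and $\eta$ be the trace and the quadratic character of $\F_{p^2}$. Take $V_3=\F_{p^2}\times\F_p$ with inner product $\Tr(ax)+by$. By the evaluation of quadratic Gauss sums \cite[Chapter 5]{Lidl}, there is $\kappa\in\{\pm1\}$ such that
\begin{equation}\label{eq:quad}
\sum_{x\in\F_{p^2}}\zeta_p^{\Tr(cx^2-ax)}=\kappa p\,\eta(c)\,\zeta_p^{-\Tr(a^2/(4c))}\qquad(c\neq0).
\end{equation}
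Fix any $\alpha\in\F_{p^2}\setminus\F_p$ and put
\[
f(x,y)=\Tr(x^2)+\bigl(y+\Tr(\alpha x^2)\bigr)^2.
\]
The substitution $z=y+\Tr(\alpha x^2)$ gives
\[
W_f(a,b)=\sum_x\zeta_p^{\Tr((1+b\alpha)x^2-ax)}\sum_z\zeta_p^{z^2-bz}.
\]
As $1+b\alpha\neq0$, the function $f$ is bent, with dual
\[
f^*(a,b)=-\Tr\Bigl(\frac{a^2}{4(1+b\alpha)}\Bigr)-\frac{b^2}4.
\]
Put $\theta(b)=\eta(1+b\alpha)$. All elements of $\F_p^*$ are squares in $\F_{p^2}$, so \eqref{eq:quad} yields
\[
W_{f^*}(0,t)=\kappa p\sum_{b\in\F_p}\theta(b)\zeta_p^{-b^2/4-tb}\qquad(t\in\F_p).
\]
Suppose that $f^*$ is bent. Then the Fourier transform of $\theta(b)\zeta_p^{-b^2/4}$ has constant absolute value. Its autocorrelation at shift $1$ therefore vanishes:
\[
\sum_b\theta(b+1)\theta(b)\zeta_p^{-(2b+1)/4}=0.
\]
It follows that $\theta(b+1)\theta(b)$ does not depend on $b$. The product of these $p$ equal signs is $1$, so each is $1$ and $\theta$ is constant.

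However, $\theta(b)=\chi\bigl((1+b\alpha)(1+b\alpha^p)\bigr)$, where $\chi$ is the quadratic character of $\F_p$. The argument of $\chi$ is a quadratic polynomial in $b$ with nonzero discriminant. Hence $\sum_b\theta(b)=\pm1$ by \cite[Theorem 5.48]{Lidl}, a contradiction.
\end{proof}

\section{Conclusion}
For $p\equiv3\pmod4$ and odd $n$, we have shown that the least distance between $f^*$ and the equivalence class of $f$, over all dual-bent functions $f:V_n\to\Z_{p^k}$, is exactly $(p-2)p^{(n-1)/2}$. For the other parameters, we have determined which kinds of regularity a self-dual function can have. We have also shown that the dual can fail to be generalized bent exactly from dimension three on.

Three questions are not settled here. First, we do not know whether \eqref{eq:main} holds for functions that are not dual-bent; for these we have only parts 2) and 3) of Theorem \ref{thm:main}. Second, for $n\equiv3\pmod4$, the minimum of $d(f^*,f)$ itself over dual-bent functions is only shown to lie between $(p-2)p^{(n-1)/2}$ and $2(p-1)p^{(n-1)/2}$. Third, the existence of non-weakly regular self-dual functions is open for inner products with $\gamma=-1$ when $n=4$, $p\equiv3\pmod4$ and $p\geq7$.

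\end{document}
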